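# A characterization of strategyproof cardinal voting rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbard proved in 1977 that every strategyproof randomized voting rule that uses only rankings is a mixture of unilateral rules and votes between two outcomes. For rules that use von Neumann–Morgenstern utilities, the known structure theorems require finitely many ballots, unanimity, or smoothness. We characterize these rules with none of these hypotheses, up to a null set of profiles.

Every strategyproof rule is a sum of unilateral terms and a series of votes between two lotteries, with weights of either sign. With three alternatives the weights can be made nonnegative, so the cardinal analogue of Gibbard's theorem holds. With four or more it fails, even for two agents and even if negative weights of finite total mass are allowed. The proof adapts the two-agent Laplace transform argument recently introduced for truthful scheduling.

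## 1 Introduction

We consider voting without money. There are $n\ge2$ agents and $m\ge3$ alternatives. Each agent reports a utility for every alternative, and a *rule* returns a lottery. The rule is *strategyproof* if no agent can raise her expected utility by misreporting.

Two kinds of rules are evidently strategyproof. In a *unilateral* rule, one agent picks her favorite lottery from a fixed set. In a *duple* rule, the agents vote between two fixed lotteries. Any *mixture* of such rules, drawn independently of the reports, is also strategyproof. Gibbard [Gib77] showed that there is nothing else among rules that depend only on strict rankings.

Rules that respond to preference intensities are understood in three special cases:

- Gibbard [Gib78] treated finitely many ballots.
- Hylland [Hyl80] showed that unanimous rules are random dictatorships.
- Barberà, Bogomolnaia and van der Stel [BBS98] studied the mixtures above, and showed that twice continuously differentiable strategyproof rules are mixtures of unilateral ones.

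To our knowledge, it has remained open whether mixtures exhaust the strategyproof rules, and no other description of the whole class is known.

Our main result gives such a description. All descriptions below hold outside a null set of profiles. Some exception is unavoidable, since a dictator's ties can be broken by a second agent.

**Theorem 1.** *Every strategyproof rule is the sum of a constant, one unilateral term for each agent, and a convergent series of signed mixtures of duple rules. The strategyproof rules are exactly the limits of finite expansions of this kind that are lottery-valued and satisfy an explicit matrix inequality.*

Theorem 4 gives the precise statement. Whether negative weights are needed depends only on the number of alternatives.

**Theorem 2.** *For three alternatives and any number of agents, every strategyproof rule is a mixture of unilateral and duple rules.*

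**Theorem 3.** *For every $m\ge4$ and $n\ge2$, some strategyproof rule is not a mixture. It is not even a linear combination of mixtures.*

**Corollary 1.** *For $m=3$, every objective $\int\omega(u)\cdot x(u)\,du$ with $\omega$ integrable is maximized over strategyproof rules $x$ by a unilateral or duple rule. For $m\ge4$, mixtures are nowhere dense among strategyproof rules, and some strategyproof rule is not a limit of strategyproof rules with finite range.*

**Conclusion.** Agents interact in a strategyproof rule only through their votes on pairs of lotteries. With three alternatives, each of these votes can be made truthful separately. With four, the incentive to lie in one vote can be offset by the others, and this produces new rules.

**Techniques.** We start from the two-task separation lemma of Anastasiadis, Christodoulou, Koutsoupias, Kovács and Schecker [ACK+26]. They express an allocation through the gradient of each of two machines' disutilities and integrate both identities against exponential weights. The resulting linear equations force an interaction term to vanish.

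Their argument uses boundary conditions obtained from an approximation guarantee. We have none, and use instead that rescaling a utility function does not change preferences. Our equations leave room for interaction, but determine its form. We then follow their use of averaging to obtain better-behaved mechanisms, with rotations in place of task relabellings.

Section 2 sets up the model. Section 3 proves the characterization, and Sections 4 and 5 prove Theorems 2 and 3. The appendices contain the regularity arguments, a formula from convex geometry, and the case of finite range.

### 1.1 Related Work

**Ordinal Rules.** The Gibbard–Satterthwaite theorem [Gib73, Sat75] covers deterministic rules, and [Gib77] covers randomized ones. Recent work restricts the utility functions for which strategyproofness is required [Led25], or considers lotteries over sets under unanimity [KKS26].

**Cardinal Rules.** For finitely many ballots, [Gib78] decomposes a game form into pieces that are unilateral or confined to two alternatives, without requiring the pieces to be strategyproof. Other proofs of Hylland's theorem appear in [DPS07, Nan13]. Freixas [Fre84] studied differentiable rules before [BBS98]. Filos-Ratsikas and Miltersen [FM14] showed that cardinal rules can approximate welfare better than ordinal ones.

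**Convex Geometry.** The threshold between three and four alternatives parallels a classical fact. Every centrally symmetric planar convex body is an integral of segments. In higher dimensions one needs signed weights, and in general distributions [Wei76, Sch14]. The symmetry in Step 1 of Lemma 3 is a form of John's equations [Joh38].

## 2 Preliminaries

Let $A$ be the set of alternatives and $\Delta\subset\mathbb R^A$ the simplex of lotteries. Put $V=\{z\in\mathbb R^A:\sum_az_a=0\}$ and $d=\dim V=m-1$.

Adding a constant to a utility function does not change preferences, so we take the type space to be $U=V\setminus\{0\}$. A completely indifferent agent can be assigned any fixed report. We do not assume invariance under scaling, continuity, or measurability.

**Notation.** Gradients are taken within $V$, and $\partial_{i,a}$ is the derivative in agent $i$'s variable in direction $a\in V$. The unit sphere of $V$ is $\mathbb S$. On $\mathbb S$ and its great subspheres, $dz$ is surface measure (counting measure on a pair of points). We set $\operatorname{sgn}0=1$ and write
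$$s(u,z)=(\operatorname{sgn}(u_i\cdot z))_{i\in[n]},\qquad s^I=\prod_{i\in I}s_i .$$
"Homogeneous" means positively homogeneous of degree one, except when applied to polynomials. The space $L^2$ refers to the standard Gaussian measure on $V^n$. Limits of rules are taken in $L^2$, and rules that agree almost everywhere are identified.

### 2.1 Rules

A *rule* is a map $x:U^n\to\Delta$. A bounded map $x:U^n\to\mathbb R^A$ is *strategyproof* if
$$u_i\cdot x(u)\ \ge\ u_i\cdot x(u_i',u_{-i})\qquad\text{for all }i,\ u,\ u_i'. \tag{1}$$

A *unilateral rule* is a strategyproof rule that depends on only one report. A *duple rule* has the form
$$x^{p,q,g}(u)=q+g\big(s(u,p-q)\big)\,(p-q),$$
where $p,q\in\Delta$ and $g:\{\pm1\}^n\to[0,1]$ is nondecreasing. A *mixture* is a rule
$$\sum_i\lambda_ix^i(u_i)+\int x^{p,q,g}(u)\,d\nu(p,q,g),$$
where the $x^i$ are unilateral, and the numbers $\lambda_i\ge0$ and the measure $\nu\ge0$ have total mass one. A *signed mixture* is a real linear combination of mixtures.

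### 2.2 Indirect utilities

For a strategyproof rule, let $H_i(u)=u_i\cdot x(u)$. By (1), this is a maximum of linear functions of $u_i$. It is therefore convex, homogeneous and Lipschitz in $u_i$. The next two lemmas are proved in Appendix A.

**Lemma 1.** *A strategyproof rule is Lebesgue measurable. For every $i$, $a\in V$ and $t>0$, it satisfies $\partial_{i,a}H_i=a\cdot x$ and $x(tu_i,u_{-i})=x(u)$ almost everywhere.*

**Lemma 2.** *The unilateral and duple rules form a compact subset of $L^2$, and the mixtures form a closed subset.*

### 2.3 Transforms and harmonics

For $y\in L^2$ and a standard Gaussian vector $\zeta\in V^n$, define
$$\Phi_y(\xi)=\mathbb E\,y(\xi+\zeta)=e^{-|\xi|^2/2}\,\mathbb E\big[y(\zeta)e^{\xi\cdot\zeta}\big].$$
This is a Laplace transform with Gaussian damping.

For $k\in\mathbb Z_{\ge0}^n$, put $|k|=\sum_ik_i$ and $k!=\prod_ik_i!$. The *coefficient* $T_k[y]$ is a multilinear form in $a_0,\dots,a_{|k|}\in V$. It is the derivative of $a_0\cdot\Phi_y$ at $0$ in the directions $a_1,\dots,a_{|k|}$, where the first $k_1$ directions are taken in $\xi_1$, the next $k_2$ in $\xi_2$, and so on.

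These are the Hermite coefficients of $y$, so they depend continuously on $y\in L^2$. If $y$ or $y'$ is $V$-valued, Parseval's identity gives
$$\mathbb E[y\cdot y']=\sum_k\frac1{k!}\,\big\langle T_k[y],T_k[y']\big\rangle. \tag{2}$$

Let $\mathcal Y_j$ be the space of spherical harmonics of degree $j$. We use the following standard facts [Gro96]. These spaces are mutually orthogonal, span $L^2(\mathbb S)$, have parity $(-1)^j$, and are irreducible under the orthogonal group $O(V)$. Every polynomial on $\mathbb S$ lies in a finite sum of them. The Funk–Hecke formula gives numbers $\beta_{l,j}$, bounded by the area of $\mathbb S$, such that
$$\int_{\mathbb S}(w\cdot z)^l\,Y(w)\,dw=\beta_{l,j}\,Y(z)\qquad(Y\in\mathcal Y_j,\ z\in\mathbb S). \tag{3}$$

## 3 The Characterization

For a nonempty coalition $I$, a direction $z\in\mathbb S$ and a continuous function $f$ on $\mathbb S$, define
$$B_{I,z}(u)=s(u,z)^I\,z,\qquad D_If=\int_{\mathbb S}B_{I,z}\,f(z)\,dz .$$
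The function $s^I$ is a difference of two nondecreasing functions, and $z$ is a positive multiple of a difference of lotteries. Hence $D_If$ is a signed mixture of duple rules. Since $B_{I,-z}=(-1)^{|I|+1}B_{I,z}$ almost everywhere, we always take $f$ of parity $(-1)^{|I|+1}$.

**Definition 1 (Regular forms).** A *regular form* is a map
$$x(u)=x_0+\sum_i\nabla h_i(u_i)+\sum_{|I|\ge2}D_If_I(u), \tag{4}$$
where each $h_i$ is homogeneous and $C^2$ on $U$, and each $f_I$ is continuous. It is a *polynomial rule* if it takes values in $\Delta$ and all $h_i$ and $f_I$ are polynomials on $\mathbb S$.

Regular forms are continuous on $U^n$, by dominated convergence.

**Definition 2 (Curvature condition).** For a regular form, put
$$F_i(z,s)=\sum_{I\ni i,\ |I|\ge2}f_I(z)\,s^{I\setminus\{i\}}.$$
The *curvature condition* requires
$$\nabla^2h_i(u_i)+2\int_{\mathbb S\cap u_i^\perp}zz^{\mathsf T}\,F_i\big(z,s(u,z)\big)\,dz\ \succeq\ 0 \tag{5}$$
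for every $i$ and every $u\in\mathbb S^n$ with $u_i\ne\pm u_j$ for all $j\ne i$.

**Theorem 4.**

*(a) Every strategyproof rule has a unique expansion*
$$x(u)=x_0+\sum_i\nabla h_i(u_i)+\sum_{|I|\ge2}\ \sum_{j\equiv|I|+1\ (\mathrm{mod}\ 2)}D_IY_{I,j}(u), \tag{6}$$
*convergent in $L^2$, where $x_0\in\Delta$, each $h_i$ is convex and homogeneous with $\mathbb E\nabla h_i=0$, and $Y_{I,j}\in\mathcal Y_j$.*

*(b) A rule agrees almost everywhere with a strategyproof rule if and only if it is a limit of polynomial rules that satisfy the curvature condition.*

Thus a rule, which is a function of $n$ utility vectors, is specified by one harmonic series on a single sphere for each coalition.

### 3.1 Technical overview

**The finite case.** Suppose the rule has finite range. When an agent's report crosses a hyperplane $z^\perp$, the outcome moves along $z$. If two agents cross different hyperplanes, the double difference of the outcome is parallel to both normals, so it is zero. Agents therefore interact only when they vote on the same direction. A general rule has no such hyperplanes, and by Corollary 1 it cannot always be approximated by finite ones.

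**Idea 1: two gradient identities give symmetric coefficients (Section 3.2).** The outcome is a gradient in every agent's report. After the transform, this lets us exchange a direction of differentiation belonging to one agent with a direction belonging to another.

**Idea 2: one trace, computed twice (Sections 3.2 and 3.3).** Scale invariance of a report determines a trace of each coefficient. By symmetry, two agents determine the same trace. Comparing the two answers shows that all coefficients of a coalition are moments of a single functional on the sphere.

**Idea 3: averaging over rotations (Sections 3.4 and 3.5).** Truncating (6) need not preserve strategyproofness. Averaging rotated copies of the rule with a nonnegative polynomial weight preserves it and leaves finitely many terms.

### 3.2 Two-agent separation

Let $\phi(t)=\mathbb E\operatorname{sgn}(t+\zeta_0)$ for a standard normal $\zeta_0$, and let $c_r=\phi^{(r)}(0)$. Since $\phi''+t\phi'=0$, we have
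$$c_0=0,\qquad c_1\ne0,\qquad c_{r+2}=-r\,c_r .$$
Hence $c_r\ne0$ exactly when $r$ is odd. For a vector $k$ with support $I$, put $c(k)=\prod_{i\in I}c_{k_i}$.

The transform of $B_{I,z}$ is $z\prod_{i\in I}\phi(\xi_i\cdot z)$. Its coefficients vanish unless $k$ has support $I$, and in that case
$$T_k[B_{I,z}](a_0,\dots,a_{|k|})=c(k)\prod_r(a_r\cdot z). \tag{7}$$
The next lemma shows that every strategyproof rule has coefficients of the same shape.

**Lemma 3 (Two-agent separation).** *Let $x$ be a strategyproof rule and let $|I|\ge2$. There is a unique linear functional $\mu_I$ on the polynomials on $\mathbb S$ that vanishes on polynomials of parity $(-1)^{|I|}$ and satisfies*
$$T_k[x](a_0,\dots,a_{|k|})=c(k)\ \mu_I\Big(\prod_r(a_r\cdot z)\Big) \tag{8}$$
*for every $k$ with support $I$.*

*Proof.* Write $\Phi=\Phi_x$ and $T_k=T_k[x]$. Let $\mathbf 1_i$ be the $i$-th unit vector of $\mathbb Z^n$.

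*Step 1: symmetry.* Let $\Psi_i(\xi)=\mathbb E\,H_i(\xi+\zeta)$, a smooth function. By Lemma 1 and dominated convergence, $\partial_{i,a}\Psi_i=a\cdot\Phi$. Consequently
$$\partial_{i,a}(b\cdot\Phi)=\partial_{i,b}(a\cdot\Phi)\qquad\text{for all }i\text{ and all }a,b\in V.$$
So $T_k$ is unchanged when $a_0$ is swapped with any other argument, whichever agent that argument belongs to. These swaps generate all permutations, and therefore $T_k$ is symmetric. In particular, its trace over a pair of arguments does not depend on the pair.

*Step 2: scale invariance.* By Lemma 1,
$$\mathbb E\,x\big(t(\xi_i+\zeta_i),\ \xi_{-i}+\zeta_{-i}\big)$$
does not depend on $t>0$. The first argument is Gaussian with mean $t\xi_i$ and variance $t^2$. The derivative of a Gaussian density in its variance is half its Laplacian in the mean. Differentiating the density at $t=1$ thus gives
$$(\xi_i\cdot\nabla_i)\Phi+(\nabla_i\cdot\nabla_i)\Phi=0.$$
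Taking derivatives of order $k$ at $0$, we obtain
$$\operatorname{tr}T_{k+2\mathbf 1_i}=-k_i\,T_k\qquad\text{for all }k\text{ and }i. \tag{9}$$

*Step 3: two equations for one trace.* Let $i\ne j$. Apply (9) to $\operatorname{tr}T_{k+2\mathbf 1_i+2\mathbf 1_j}$, once for agent $i$ and once for agent $j$. The two traces agree by Step 1, so
$$k_i\,T_{k+2\mathbf 1_j}=k_j\,T_{k+2\mathbf 1_i}. \tag{10}$$

Suppose $k$ has support $I$ and $k_i$ is even for some $i\in I$. Choose $j\in I\setminus\{i\}$. Applying (10) to $k-2\mathbf 1_i$ gives
$$k_j\,T_k=(k_i-2)\,T_{k-2\mathbf 1_i+2\mathbf 1_j}.$$
Induction on $k_i$ shows that $T_k=0$, as (8) requires.

Now consider the vectors $k$ with support $I$ whose nonzero entries are all odd, and put $\widetilde T_k=T_k/c(k)$. For $i,j\in I$, equations (9) and (10) become
$$\operatorname{tr}\widetilde T_{k+2\mathbf 1_i}=\widetilde T_k,\qquad \widetilde T_{k+2\mathbf 1_i}=\widetilde T_{k+2\mathbf 1_j}.$$
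Any two such vectors with the same sum are connected by moves that transfer $2$ between coordinates. Hence $\widetilde T_k$ depends only on $l=|k|+1$. Call it $M_l$. Then $\operatorname{tr}M_{l+2}=M_l$ for $l=|I|+1,\ |I|+3,\dots$

*Step 4: the functional.* Let $P$ be a polynomial on $\mathbb S$ of parity $(-1)^{|I|+1}$. For every large $l\equiv|I|+1\pmod 2$, it is the restriction of a unique homogeneous polynomial $\langle P_l,z^{\otimes l}\rangle$, with $P_l$ a symmetric tensor. Define $\mu_I(P)=\langle P_l,M_l\rangle$.

Passing from $l$ to $l+2$ multiplies the homogeneous polynomial by $|z|^2$, so
$$\langle P_{l+2},M_{l+2}\rangle=\langle P_l,\operatorname{tr}M_{l+2}\rangle=\langle P_l,M_l\rangle.$$
Thus $\mu_I$ is well defined and satisfies (8). It is unique because products of linear forms span the homogeneous polynomials. ∎

### 3.3 Proof of Theorem 4(a)

Put $x_0=\mathbb E\,x$ and $h_i(w)=\mathbb E\,H_i(w,\zeta_{-i})-w\cdot x_0$. The function $h_i$ is convex and homogeneous, and $\mathbb E\,x(w,\zeta_{-i})-x_0$ is a subgradient at $w$. Hence $x_0+\sum_i\nabla h_i$ has the same coefficients as $x$ when the support of $k$ has at most one element. Its other coefficients are zero.

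Fix $I$ with $|I|\ge2$. For $j\equiv|I|+1\pmod 2$, define $Y_{I,j}\in\mathcal Y_j$ by
$$\int_{\mathbb S} Y_{I,j}\,Y\,dz=\mu_I(Y)\qquad\text{for all }Y\in\mathcal Y_j.$$
For $Y\in\mathcal Y_j$, equations (2), (7), (8) and (3) give
$$\mathbb E[x\cdot D_IY]=b_{I,j}\,\mu_I(Y),\qquad b_{I,j}=\sum_{\operatorname{supp}k=I}\frac{c(k)^2}{k!}\,\beta_{|k|+1,j}.$$
The sum converges because $\sum_k c(k)^2/k!=\mathbb E|B_{I,z}|^2=1$. The same computation gives
$$\mathbb E[D_If\cdot D_IY]=b_{I,j}\int_{\mathbb S} f\,Y\,dz .$$

The spaces $D_I\mathcal Y_j$ are therefore mutually orthogonal, and $D_IY_{I,j}$ is the orthogonal projection of $x$ onto $D_I\mathcal Y_j$. By Bessel's inequality, $\sum_jD_IY_{I,j}$ converges.

A polynomial has only finitely many harmonic components. By (7) and (8), this series has the same coefficients as $x$ for every $k$ with support $I$, and its other coefficients are zero. The difference of the two sides of (6) is thus a $V$-valued map with no nonzero coefficient, so it vanishes by (2).

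In any expansion (6), taking conditional expectations recovers $x_0$ and the $h_i$. The coefficients with support $I$ recover $\mu_I$, and hence the $Y_{I,j}$. This proves uniqueness. ∎

### 3.4 The curvature condition

For a bounded Borel function $F$ on $\mathbb S$, define
$$K_F(w)=\int_{\mathbb S}|w\cdot z|\,F(z)\,dz,\qquad Q_F(w)=2\int_{\mathbb S\cap w^\perp}zz^{\mathsf T}F(z)\,dz .$$
The function $K_F$ is homogeneous and $C^1$ on $U$, with $\nabla K_F(w)=\int_{\mathbb S} z\operatorname{sgn}(w\cdot z)F(z)\,dz$. The next formula is classical for continuous $F$. Appendix B proves the version we need.

**Lemma 4.** *Let $\theta\mapsto w_\theta$ be a great circle of $\mathbb S$ traversed at unit speed. Then $\theta\mapsto\nabla K_F(w_\theta)$ is absolutely continuous, with derivative $Q_F(w_\theta)w'_\theta$.*

*If $h$ is homogeneous and $C^2$ on $U$, then $h+K_F$ is convex if and only if, on every great circle,*
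$$w'_\theta\cdot\big(\nabla^2h(w_\theta)+Q_F(w_\theta)\big)w'_\theta\ge0\qquad\text{for almost every }\theta .$$

**Lemma 5.** *A regular form is strategyproof if and only if it satisfies the curvature condition.*

*Proof.* Fix $i$ and $u_{-i}$. The function $F(z)=F_i(z,s(u,z))$ does not depend on $u_i$. With $K=h_i+K_F$, the outcome is a constant plus $\nabla K(u_i)$. By Euler's identity, (1) for agent $i$ says that
$$K(w)=\max_{v\in U}\,w\cdot\nabla K(v).$$
This holds exactly when $K$ is convex.

If (5) holds, the inequality in Lemma 4 holds at all but finitely many points of each great circle, so $K$ is convex.

Conversely, suppose $K$ is convex. Let $w\in\mathbb S$ be parallel to no $u_j$ with $j\ne i$. The discontinuities of $F$ meet $\mathbb S\cap w^\perp$ in a null set, so $Q_F$ is continuous at $w$. Lemma 4 then shows that $\nabla^2h_i(w)+Q_F(w)$ is positive semidefinite on $w^\perp$. Both matrices annihilate $w$, so (5) follows. ∎

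### 3.5 Proof of Theorem 4(b)

Suppose polynomial rules satisfying (5) converge to $x$. They are strategyproof by Lemma 5. Pass to a subsequence that converges almost everywhere, and take a cluster point in the compact space $\Delta^{U^n}$. It satisfies (1) everywhere and agrees with $x$ almost everywhere.

Conversely, let $x$ be strategyproof. Extend each $R\in O(V)$ to $\mathbb R^A$ by fixing the all-ones vector $\mathbf 1$, and put
$$(R\star x)(u)=R\,x(R^{-1}u_1,\dots,R^{-1}u_n).$$
This is a continuous action on $L^2$ by isometries, and it preserves (1). Moreover,
$$R\star\nabla h=\nabla(h\circ R^{-1}),\qquad R\star D_If=D_I(f\circ R^{-1}).$$

Let $\kappa_L$ be the probability density, relative to Haar measure, that is proportional to $(d+\operatorname{tr}_VR)^L$. It concentrates at the identity as $L\to\infty$. Hence the $L^2$-valued integrals
$$x^L=\int\kappa_L(R)\,(R\star x)\,dR$$
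converge to $x$.

*Finitely many terms.* The operator $f\mapsto\int\kappa_L(R)\,f\circ R^{-1}\,dR$ preserves each $\mathcal Y_j$. We claim that it annihilates $\mathcal Y_j$ for $j>L$.

The density $\kappa_L$ is a linear combination of the characters of $V^{\otimes l}$ with $l\le L$. Rotations of a fixed plane act on these spaces with frequencies at most $L$. They act on $\mathcal Y_j$ with frequency $j$, as the harmonic $(z_1+\sqrt{-1}\,z_2)^j$ shows in orthonormal coordinates. So the irreducible representation $\mathcal Y_j$ occurs in none of these spaces, and the claim follows from Schur orthogonality.

Applying the operator to (6) shows that $x^L$ is a regular form with polynomial data.

*Incentives.* The maps that satisfy (1) for almost every $(u,u_i')$ form a closed convex subset of $L^2$. This set contains $x^L$. By continuity, $x^L$ satisfies (1) everywhere, so it satisfies (5) by Lemma 5.

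*Feasibility.* The coordinates of $x^L$ sum to one. Each is at least $-\varepsilon_L$, where
$$\varepsilon_L=\int\kappa_L(R)\,\|R-\mathrm{Id}\|\,dR\longrightarrow0.$$
The maps $(x^L+\varepsilon_L\mathbf 1)/(1+m\varepsilon_L)$ are the required polynomial rules. ∎

## 4 Three Alternatives

When $m=3$, the sphere is a circle and the integral in (5) involves only two opposite points. The curvature condition then constrains each vote separately. We use this to split the rule into strategyproof summands. The next lemma, valid for every $m$, turns such summands into lotteries.

**Lemma 6 (Normalization).** *Let $U_0\subseteq U$ have full measure. Suppose a rule satisfies*
$$x(u)=x_0+\sum_iy^i(u_i)+\int_{\mathbb S} G_z\big(s(u,z)\big)\,z\,d\nu(z)\qquad(u\in U_0^n). \tag{11}$$
*Here $\nu$ is a finite positive measure, the functions $G_z$ are nondecreasing, uniformly bounded and measurable in $z$, and each $y^i:U_0\to V$ is bounded and strategyproof. Then $x$ is a mixture.*

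*Proof.* Extend $y^i$ to $U$ by choosing a best point in the closure of its range. Call the maps $y^i$ and $y^z=G_z(s(\cdot,z))\,z$ the *components*. For a component $y$, put
$$\ell_a(y)=\inf_uy_a(u),\qquad\lambda(y)=-\sum_a\ell_a(y).$$
The vector $y-\ell(y)$ is nonnegative and has coordinate sum $\lambda(y)$. It is therefore $\lambda(y)$ times a unilateral or duple rule. In the duple case, the two lotteries are the normalized positive and negative parts of $z$.

It remains to show that the leftover constant
$$b=x_0+\sum_i\ell(y^i)+\int\ell(y^z)\,d\nu(z)$$
is nonnegative. When all agents report $w$, every component $y$ maximizes $w\cdot y$ over its range.

Let $w\in U_0$ tend to the vector $w^a\in V$ defined by $w^a\cdot z=-z_a$ for $z\in V$. Since the components are uniformly bounded, $y_a(w,\dots,w)\to\ell_a(y)$ uniformly over the components. Thus
$$b_a=\lim x_a(w,\dots,w)\ge0.$$
So $b$ is a nonnegative multiple of a constant rule, which is unilateral. Summing coordinates in (11) shows that all the weights add up to one. ∎

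*Proof of Theorem 2.* By Theorem 4(b) and Lemma 2, it suffices to treat a polynomial rule (4) that satisfies (5).

The parity of the $f_I$ gives $F_i(-z,-s)=F_i(z,s)$. Hence
$$r_i(z)=\min_{s\in\{\pm1\}^n}F_i(z,s)$$
is continuous and even.

Let $w,z$ be orthonormal, and apply (5) with $u_i=w$ and $u_j=s_jz$ for $j\ne i$. Since $\mathbb S\cap w^\perp=\{\pm z\}$, this gives
$$z\cdot\nabla^2h_i(w)z+4F_i(z,s)\ge0\qquad\text{for every }s.$$
The inequality therefore holds with $r_i(z)$ in place of $F_i(z,s)$. By Lemma 4, $h_i+K_{r_i}$ is convex, so its gradient $y^i$ is strategyproof.

Now define
$$G_z(s)=\sum_{|I|\ge2}f_I(z)\,s^I-\sum_ir_i(z)\,s_i .$$
Raising $s_i$ from $-1$ to $1$ increases $G_z$ by $2\big(F_i(z,s)-r_i(z)\big)\ge0$, so $G_z$ is nondecreasing.

The terms $\nabla K_{r_i}(u_i)$ added to the unilateral parts cancel the terms subtracted in $G_z$. Thus (11) holds with $d\nu=dz$, and Lemma 6 completes the proof. ∎

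## 5 Four or More Alternatives

When $m=4$, the integral in (5) runs over a circle. A rapidly oscillating weight can then have large total mass and little effect on incentives.

Let $m=4$ and $n=2$, and write $D=D_{\{1,2\}}$. Fix $e\in\mathbb S$, and for $N\ge1$ define the odd function
$$f_N(z)=(e\cdot z)\cos(N\,e\cdot z).$$

**Lemma 7.** *There is a constant $C$ such that, for every $N\ge1$, the map*
$$y_N(u)=\frac{C}{\sqrt N}\Big(\frac{u_1}{|u_1|}+\frac{u_2}{|u_2|}\Big)+Df_N(u)$$
*is strategyproof and satisfies $|y_N|\le4C/\sqrt N$.*

*Proof.* Fix $v\in U$ and $w\in\mathbb S$, and put $F(z)=\operatorname{sgn}(v\cdot z)f_N(z)$. Parametrize the circle $\mathbb S\cap w^\perp$ by an angle $\alpha$ so that $e\cdot z=\rho\cos\alpha$, with $0\le\rho\le1$.

If $\rho=0$, then $Q_F(w)=0$. Otherwise, van der Corput's lemma [Ste93, Chapter VIII] gives
$$\Big|\int_J\cos(N\rho\cos\alpha)\,d\alpha\Big|=O\big((N\rho)^{-1/2}\big),$$
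uniformly over intervals $J\subseteq[0,2\pi]$. The remaining factor in $Q_F(w)$ is $2\rho\cos\alpha\,\operatorname{sgn}(v\cdot z)\,zz^{\mathsf T}$. Its supremum and total variation are $O(\rho)$, since the sign changes at most twice. Integration by parts yields an absolute constant $C$ with
$$\|Q_F(w)\|\le C/\sqrt N. \tag{12}$$

The Hessian of the Euclidean norm at $w\in\mathbb S$ is the identity on $w^\perp$. So $y_N$ satisfies (5) and is strategyproof by Lemma 5.

The map $Df_N(\cdot,v)=\nabla K_F$ is odd. Integrating (12) along a half circle from $w$ to $-w$, using Lemma 4, gives $2|Df_N|\le\pi C/\sqrt N$. The bound on $|y_N|$ follows. ∎

*Proof of Theorem 3.* Let $\varepsilon=1/(16C)$ and define
$$x=\tfrac14\mathbf 1+\varepsilon\sum_{r\ge1}2^r\,y_{16^r}.$$
By Lemma 7, the series converges uniformly, and $|x-\frac14\mathbf 1|\le\frac14$. So $x$ is a continuous strategyproof rule.

For larger $m$ and $n$, apply this rule to the first two agents' utilities for four fixed alternatives. The measures $f_N\,dz$ then live on a two-dimensional subsphere of $\mathbb S$, and the argument below is unchanged.

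Suppose $x$ is a signed mixture. Unilateral rules have no coefficients with support $\{1,2\}$. For a duple rule, expand $g(s)=\sum_I\hat g(I)s^I$. If $p\ne q$, its coefficients with support $\{1,2\}$ are those of
$$|p-q|\ \hat g(\{1,2\})\ B_{\{1,2\},z},\qquad z=\frac{p-q}{|p-q|}.$$
The scalar factor is bounded. Hence, on odd polynomials, $\mu_{\{1,2\}}$ is integration against a finite signed measure $\mu$.

On the two-dimensional sphere, $z\mapsto e\cdot z$ pushes surface measure forward to $2\pi\,dt$ on $[-1,1]$. Since coefficients are continuous in $L^2$, equations (7) and (8) give
$$\int\psi(e\cdot z)\,d\mu(z)=2\pi\varepsilon\sum_{r\ge1}2^r\int_{-1}^1\psi(t)\,t\cos(16^rt)\,dt \tag{13}$$
for every odd polynomial $\psi$.

Integration by parts bounds the $r$-th integral by $O(16^{-r}\|\psi\|_{C^1})$. Both sides of (13) are therefore continuous in the $C^1$ norm, and (13) holds for every odd $\psi\in C^1[-1,1]$.

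Take $\psi(t)=t\cos(16^jt)$. The left side is bounded by the total variation of $\mu$. On the right, the integral with $r=j$ is $\frac13+O(16^{-j})$, and each other integral is $O(16^{-r})$, uniformly in $j$. The right side is thus $2\pi\varepsilon\,2^j/3+O(1)$. Letting $j\to\infty$ gives a contradiction. ∎

*Proof of Corollary 1.* The objective is continuous on rules, by dominated convergence. By Lemma 2, it has a maximum over unilateral and duple rules. No mixture does better, so Theorem 2 gives the claim for $m=3$.

For $m\ge4$, let $x$ be the rule of Theorem 3. If $x'$ is a mixture and $0<\delta\le1$, then $(1-\delta)x'+\delta x$ is strategyproof. It is not a mixture, since otherwise $x$ would be a signed mixture. The mixtures form a closed set, so they are nowhere dense.

Finally, strategyproof rules with finite range are mixtures (Lemma 8 in Appendix C). By Lemma 2, $x$ is not a limit of such rules. ∎

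## Appendix A. Measurability and compactness

*Proof of Lemma 1.* We use induction on the number of agents, starting from a constant rule with none. The function $H_i$ is continuous in $u_i$ and, by induction, measurable in $u_{-i}$. It is therefore jointly measurable, and so are its one-sided derivatives $\partial^\pm_{i,a}H_i$. By (1),
$$\partial^-_{i,a}H_i\ \le\ a\cdot x\ \le\ \partial^+_{i,a}H_i .$$
For each $u_{-i}$, convexity makes the two bounds agree for almost every $u_i$. By Fubini's theorem, they agree almost everywhere. This proves measurability and the derivative identity.

Scale invariance follows because the gradient of a homogeneous function is constant along rays. ∎

*Proof of Lemma 2.* The parameters $(p,q,g)$ range over a compact set, and the map $(p,q,g)\mapsto x^{p,q,g}\in L^2$ is continuous. Where $p\ne q$, this follows from dominated convergence. Where $p=q$, it follows from $|x^{p,q,g}-q|\le|p-q|$.

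Up to a constant, a unilateral rule is almost everywhere the gradient on $V$ of the support function of a compact convex subset of $\Delta$. Every such subset gives a unilateral rule. These subsets form a compact family by Blaschke's selection theorem, and gradients of convergent convex functions converge almost everywhere. This proves compactness.

Given a convergent sequence of mixtures, pass to a subsequence along which the $\lambda_i$ and $x^i$ converge and the measures $\nu$ converge weakly. The mixtures then converge weakly in $L^2$ to the mixture defined by the limiting data, which must be their limit. ∎

## Appendix B. Proof of Lemma 4

Write points of $\mathbb S$ as $z=\rho\,w_\alpha+z'$, where $z'$ lies in the unit ball orthogonal to the plane of the circle and $\rho=\sqrt{1-|z'|^2}$. In these coordinates, surface measure is $d\alpha\,dz'$. For $d=2$, the variable $z'$ is absent.

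Since $\operatorname{sgn}(w_\theta\cdot z)=\operatorname{sgn}\cos(\alpha-\theta)$ almost everywhere,
$$\nabla K_F(w_\theta)=2\int_{\theta-\pi/2}^{\theta+\pi/2}\int zF(z)\,dz'\,d\alpha-\int_{\mathbb S}zF(z)\,dz .$$
This is Lipschitz in $\theta$. Almost everywhere, its derivative is twice the difference of the inner integrals at the two endpoints.

The endpoints parametrize the two halves of $\mathbb S\cap w_\theta^\perp$. On them, $z\cdot w'_\theta=\pm\rho$ and $dz'=\rho\,dz$. The derivative is therefore $Q_F(w_\theta)w'_\theta$.

The homogeneous function $K=h+K_F$ is convex exactly when it is convex on every plane through the origin. On such a plane, put $\chi(\theta)=K(w_\theta)$. The standard criterion for convexity is $\chi''+\chi\ge0$. By Euler's identity,
$$\chi''+\chi=w'_\theta\cdot\frac{d}{d\theta}\nabla K(w_\theta),$$
which is the expression in the lemma. ∎

## Appendix C. Rules with finite range

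The following lemma is used only in Corollary 1. Its proof is a local argument in the manner of [Gib77, Gib78].

**Lemma 8.** *Every strategyproof rule with finite range is a mixture.*

*Proof.* Let $Z$ contain one unit vector on each line spanned by a difference of two distinct outcomes. The hyperplanes $z^\perp$, $z\in Z$, cut $V$ into open chambers. Let $U_0$ be their union. Reports in one chamber rank the outcomes strictly and identically, so on $U_0^n$ the outcome depends only on the chambers.

Suppose agent $i$ crosses a facet $W\subset z^\perp$ between two chambers, towards the positive side. Only comparisons in direction $z$ change. By (1), the outcome changes by $\tau z$ for some $\tau\ge0$.

If another agent crosses a facet with a different normal, the double difference lies on two distinct lines and is zero. Hence $\tau=\tau_i(W,s_{-i})$, where $s=s(u,z)$.

If agent $j$ crosses a facet $W'\subset z^\perp$, the double difference is also an increment of $\tau_j(W',\cdot)$, which does not involve $W$. So the effect of flipping $s_j$ on $\tau_i(W,s_{-i})$ is the same for all facets $W\subset z^\perp$.

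For each $z$, fix one facet $W_z$, and restrict all agents to its two adjacent chambers. There the outcome is a constant plus $G^0_z(s)\,z$, where $G_z^0$ has increments $\tau_i(W_z,s_{-i})$. Put
$$b_{i,z}=\min_{s}\tau_i(W_z,s_{-i}),\qquad G_z(s)=G_z^0(s)-\tfrac12\sum_ib_{i,z}\,s_i .$$
Then $G_z$ is nondecreasing.

When agent $i$ crosses $W\subset z^\perp$, the remainder $x-\sum_{z\in Z}G_z(s(u,z))\,z$ changes by
$$\big(\tau_i(W,s_{-i})-\tau_i(W_z,s_{-i})+b_{i,z}\big)\,z .$$
The coefficient does not depend on $s_{-i}$. Evaluating it at the minimizer defining $b_{i,z}$ shows that it is nonnegative. The remainder therefore has the form $x_0+\sum_iy^i(u_i)$.

A generic segment from the chamber of a false report to the chamber of the true type $w$ crosses each hyperplane towards the side containing $w$. Every crossing weakly increases $w\cdot y^i$, so $y^i$ is strategyproof on $U_0$. Lemma 6 now applies. ∎

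## AI methodology statement

This paper was written by an AI model. Its proofs have not been checked by a human or a proof assistant. The accounts of the older literature in Section 1 are from memory, and no proof depends on them.
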